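\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\BV}{\textup{\textsc{BinVal}}}

\begin{document}
\title{Adaptive Drift Analysis for Arbitrary Mutation Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the (1+1)~evolutionary algorithm with any mutation rate $p\in(0,1)$ minimises every linear function of $n$ bits in expected time at most $(\ln n+11)/q$, where $q=p(1-p)^{n-1}$. This is asymptotically exact for every linear function whenever $p\le n^{-1+o(1)}$. Earlier upper bounds miss the right order of magnitude once $p$ reaches $(\ln\ln n)/n$. We also show that the worst case over all linear functions has order $(1+\ln\min\{n,1/p\})/q$ throughout the range $0<p<1$. This follows from a theorem that gives the worst-case order for every unbiased mutation operator. In particular, an unbiased operator that flips exactly one bit with probability $p_1>0$ needs expected time $O(n\log n/p_1)$, with no further hypothesis. Both upper bounds come with exponential tail bounds.
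\end{abstract}

\section{Introduction}

Much of drift analysis was developed to understand how the (1+1)~evolutionary algorithm ((1+1)~EA) optimises linear functions. Droste, Jansen and Wegener~\cite{DJW} proved that it takes expected time $\Theta(n\log n)$ at mutation rate $p=1/n$, and He and Yao~\cite{HY} recast the upper bound as a drift argument. Doerr and Goldberg~\cite{DG} extended the bound to $p=c/n$ for every constant~$c$, by adapting the drift function to the objective function. Witt~\cite{Witt} simplified their construction and obtained the asymptotic value $(1+o(1))\frac{e^c}{c}n\ln n$. A second proof is due to Lengler and Steger~\cite{LS}.

Witt's upper bound applies to all rates, and it is the strongest that we know of when $np$ grows. In that range, however, it is far from the known lower bounds~\cite{Sudholt,Witt}. For example, at $p=c(\ln n)/n$ the upper bound has order $n^{1+2c}$, while the lower bounds have order $n^{1+c}$. A similar restriction appears in the work of Doerr, Janett and Lengler~\cite{DJL} on general unbiased mutation operators. Their bound is tight only if the expected number of flipped bits is bounded or grows very slowly. This excludes the heavy-tailed operators of~\cite{fast} with exponent at most~$2$.

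We remove these restrictions. Let $q$ be the probability that a mutation flips one given bit and no other. Theorem~\ref{thm:main} bounds the expected optimisation time by $(\ln n+11)/q$ for every mutation rate. In the example above, the true value turns out to be $(1+o(1))n^{1+c}/c$ for every linear function. Theorem~\ref{thm:unbiased} determines the worst-case expected optimisation time of every unbiased operator up to an absolute constant factor. It shows that $\ln n$ must be replaced by $1+\ln(1/p)$ for large rates, and it gives $O(n\log n)$ for the heavy-tailed operators with any exponent greater than~$1$.

\section{Drift Analysis and Linear Functions}

\subsection{The algorithm}

Write $[m]=\{1,\dots,m\}$, $H_m=\sum_{j=1}^m 1/j$ and $z^+=\max\{z,0\}$. For a vector $v$ and a set $Y$ of indices, let $v(Y)=\sum_{i\in Y}v_i$.

We minimise a \emph{linear function} $f(x)=\sum_{i=1}^n a_ix_i$ over $\{0,1\}^n$. The coefficients are non-zero, so by symmetry we may assume $0<a_1\le\dots\le a_n$. Positions with larger indices are said to lie further to the \emph{left}. We put $S_m=a([m])$. The function with $a_i=2^{i-1}$ is called $\BV$.

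In each step, the (1+1)~EA draws a random \emph{mask} $Y\subseteq[n]$, independently of the past, and flips the bits of its current solution $x$ that lie in~$Y$. If the result $x'$ satisfies $f(x')\le f(x)$, then the mask is \emph{accepted} and $x'$ replaces~$x$. Let $x[t]$ be the solution after $t$ steps. Unless we say otherwise, $x[0]$ is uniformly random. The \emph{optimisation time} is $T=\min\{t: x[t]=\mathbf 0\}$.

\begin{definition}
A mutation operator is \emph{unbiased} if the probability $\pi(Y)$ of the mask $Y$ depends only on~$|Y|$. For such an operator and $k\in[n]$, let
\[
s_k=\Pr(k\in Y\subseteq[k]),\qquad q=s_1,\qquad \kappa=\max\{k\in[n]: s_k\le 2q\}.
\]
\end{definition}

Thus $q=p_1/n$, where $p_1=\Pr(|Y|=1)$. We always assume $q>0$. (If $q=0$ and $a_1<a_2$, then the string whose only one-bit is $x_1$ is never left.) By symmetry,
\begin{equation}\label{eq:sym}
\Pr(i\in Y\subseteq U)=s_{|U|}\qquad\text{for all } i\in U\subseteq[n].
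\end{equation}
Also $s_{k+1}-s_k=\Pr(\{1,2\}\subseteq Y\subseteq[k+1])$, so the sequence $(s_k)$ is non-decreasing and convex.

\begin{example}
\emph{Independent bit mutation} with rate $p$ puts each position into $Y$ independently with probability~$p$. With $r=p/(1-p)$, we have
\[
q=p(1-p)^{n-1},\qquad \pi(Y)=qr^{|Y|-1},\qquad s_k=q(1+r)^{k-1}.
\]
\end{example}

\begin{example}\label{ex:fast}
The \emph{heavy-tailed operator} of~\cite{fast} chooses $j\in[\lfloor n/2\rfloor]$ with probability proportional to $j^{-\beta}$ and then uses independent bit mutation with rate $j/n$. For every fixed $\beta>1$ it has $q=\Theta(1/n)$.
\end{example}

\subsection{Multiplicative drift}

Given $x$, let $I$ and $Z$ be the sets of positions of its one-bits and zero-bits. Given also a mask $Y$, let $A=Y\cap I$ and $B=Y\cap Z$. The mask is accepted if and only if $a(B)\le a(A)$. Our drift functions have the form $\Phi(x)=\sum_i w_ix_i$ with non-negative \emph{weights}~$w_i$. The \emph{drift} of $\Phi$ at $x$ is its expected decrease in one step,
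\[
\Delta_\Phi(x)=\sum_{Y\text{ accepted}}\pi(Y)\bigl(w(A)-w(B)\bigr).
\]
We use the multiplicative drift theorem of Doerr, Johannsen and Winzen~\cite{mult}, with the tail bound from~\cite{DG}.

\begin{theorem}[\cite{mult,DG}]\label{thm:mult}
Let $\tau$ be the time until the EA reaches some target set, and let $0<\delta\le1$. Suppose that every state $x$ that can occur before time $\tau$ satisfies $0<\Phi_{\min}\le\Phi(x)\le\Phi_{\max}$ and $\Delta_\Phi(x)\ge\delta\Phi(x)$. Put $b=1+\ln(\Phi_{\max}/\Phi_{\min})$. Then $E[\tau]\le b/\delta$, and $\Pr(\tau>(b+\lambda)/\delta)\le e^{-\lambda}$ for all $\lambda>0$.
\end{theorem}

The theorem is usually stated with $\Phi=0$ on the target set. Redefining $\Phi$ to be zero there can only increase the drift, so this version follows.

\subsection{Earlier bounds}

For independent bit mutation and any $\alpha>1$, Witt~\cite{Witt} proved that
\[
E[T]\le\frac{\alpha}{(\alpha-1)q}\Bigl(\alpha np(1-p)^{1-n}+\ln(1/p)+(n-1)\ln(1-p)+1\Bigr).
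\]
With $c=np$, the first term in the bracket is roughly $\alpha ce^c$. It is already much larger than $\ln n$ when $c=\ln\ln n$. For unbiased operators with $\chi=E[|Y|]$, Doerr, Janett and Lengler~\cite{DJL} give the bound $O(n\chi^3/p_1^3+n\ln n/p_1)$. They obtain the sharp value $(1+o(1))n\ln n/p_1$ when $p_1=\Theta(1)$ and $\chi=O(1)$, and slightly beyond that range.

\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<p<1$, and consider the (1+1)~EA with independent bit-mutation rate~$p$. For every linear function, every initial solution and every $\lambda>0$,
\[
E[T]\le\frac{\ln n+11}{p(1-p)^{n-1}}
\qquad\text{and}\qquad
\Pr\left(T>\frac{\ln n+10+\lambda}{p(1-p)^{n-1}}\right)\le e^{-\lambda}.
\]
\end{theorem}

\begin{theorem}\label{thm:unbiased}
There is an absolute constant $C$ such that the following holds for every unbiased mutation operator. For every linear function, every initial solution and every $\lambda>0$,
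\[
E[T]\le \frac{C(1+\ln\kappa)}{q}
\qquad\text{and}\qquad
\Pr\left(T>\frac{C(1+\ln\kappa+\lambda)}{q}\right)\le e^{-\lambda}.
\]
Conversely, $E[T]\ge H_\kappa/(4q)$ for $\BV$ with a uniformly random initial solution.
\end{theorem}

Since $\kappa\le n$, Theorem~\ref{thm:unbiased} removes the term $n\chi^3/p_1^3$ from the bound of~\cite{DJL}. It gives $O(n\log n)$ for all the operators in Example~\ref{ex:fast}. For independent bit mutation, the two theorems and the lower bounds of Section~\ref{sec:lower} yield the following.

\begin{corollary}\label{cor:rates}
Consider independent bit mutation with rate $p$.
\begin{enumerate}
\item If $p\le1/2$, then every linear function satisfies
\[
\ln n-2\ln(1+np)-4\le qE[T]\le\ln n+11.
\]
In particular, $E[T]=(1+o(1))(\ln n)/q$ whenever $p\le n^{-1+o(1)}$.
\item Let $\mu=\min\{n,1/p\}$, and let $T^*$ be the maximum of $E[T]$ over all linear functions. Then $qT^*=\Theta(1+\ln\mu)$, uniformly over $n\ge1$ and $0<p<1$. As $\mu\to\infty$,
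\[
(1-o(1))\ln\mu\le qT^*\le(2+o(1))\ln\mu .
\]
\end{enumerate}
\end{corollary}

To prove Theorem~\ref{thm:main}, we construct a function $\Phi$ with $\Delta_\Phi\ge q\Phi$. Its maximum may be exponential in $np$, so Theorem~\ref{thm:mult} alone is not enough. However, the drift is much stronger when $\Phi$ is large, and this brings $E[\Phi]$ down to $O(n)$ within $O(1/q)$ steps.

\subsection{Masks that flip only light zero-bits}

The stronger drift comes from masks that may flip the rightmost $m$ bits freely, but flip no other zero-bit. The following observation is used for both upper bounds.

\begin{lemma}\label{lem:free}
For any unbiased operator and $0\le m<n$, if $\Phi(x)>w([m])$ then
\[
\sum_{Y\subseteq I\cup[m]}\pi(Y)\bigl(w(A\setminus[m])-w(B)\bigr)\ge s_{m+1}\bigl(\Phi(x)-w([m])\bigr).
\]
\end{lemma}

\begin{proof}
Let $U=I\cup[m]$. By~\eqref{eq:sym}, the sum equals
\[
s_{|U|}\bigl(w(I\setminus[m])-w(Z\cap[m])\bigr)=s_{|U|}\bigl(\Phi(x)-w([m])\bigr).
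\]
The hypothesis implies $I\not\subseteq[m]$, so $|U|\ge m+1$.
\end{proof}

\section{A Drift Function that Looks Ahead}\label{sec:construction}

In this section and the next we consider independent bit mutation, and $r=p/(1-p)$.

\subsection{Definition of the weights}

For $k,i\in[n]$, define
\[
\gamma_k=(1+r)^{2(k-1)},\qquad
\eta_k=\max_{k\le \ell\le n}\frac{1+r(\ell-k)}{a_\ell},\qquad
\sigma_i=\min_{1\le k\le i}\gamma_k\eta_k,\qquad
w_i=\sigma_ia_i .
\]
Let $\Phi(x)=\sum_i w_ix_i$. We call $\sigma_i$ the \emph{slope} at position~$i$. The slopes are non-increasing in~$i$. The \emph{anchor} $k(i)$ is the least $k$ attaining the minimum in the definition of~$\sigma_i$.

Between $k(i)$ and $i$, the weights are proportional to the coefficients. Copying the coefficients in some regions and damping them in others is the idea of Doerr and Goldberg~\cite{DG}. Doing so by a running minimum, and splitting a mask at the anchor, is due to Witt~\cite{Witt}. His weights correspond to $\eta_k=1/a_k$ and a sequence $\gamma_k$ that grows much faster when $np$ is large. Our factor $\eta_k$ looks to the left of~$k$, and raises the slope if many bits there have coefficients comparable to~$a_k$. Such bits can be exchanged for one another with little gain, and every exchange may damage the bits to the right of~$k$.

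\subsection{Properties of the weights}

\begin{lemma}\label{lem:weights}
Let $i\in[n]$ and $k=k(i)$.
\begin{enumerate}
\item[(a)] For $\ell\ge k$, we have $\sigma_ia_\ell\ge\gamma_k(1+r(\ell-k))$. In particular, $w_i\ge1$.
\item[(b)] For $j<k$, we have $w_j\le\gamma_j(1+r(k-j))$.
\item[(c)] $p\,w([k-1])\le\frac34\gamma_k$.
\item[(d)] For $0\le m\le n$, we have $w([m])\le\frac32n(1+r)^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\sigma_i=\gamma_k\eta_k$.

For (b), let $\ell\ge j$ attain the maximum defining $\eta_j$. If $\ell\ge k$, then
\[
\gamma_j\eta_j\le\gamma_j(1+r(k-j))\,\frac{1+r(\ell-k)}{a_\ell}\le\gamma_k\eta_k,
\]
contrary to the minimality of~$k$. So $\ell<k$, and $w_j\le\gamma_j\eta_ja_j\le\gamma_j(1+r(k-j))$.

By (b),
\[
\frac{p\,w([k-1])}{\gamma_k}\le\frac r{1+r}\sum_{d\ge1}\frac{1+rd}{(1+r)^{2d}}
=\frac1{(1+r)(2+r)}+\frac{1+r}{(2+r)^2}\le\frac12+\frac14,
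\]
which proves (c).

Finally, $w_j\le\gamma_j\eta_ja_j\le(1+rn)\gamma_j$, and $\gamma([m])\le\min\{n,1/(2r)\}(1+r)^{2m}$. Since $(1+rn)\min\{n,1/(2r)\}\le\frac32n$, part (d) follows.
\end{proof}

\section{Bounding the Drift}

The aim of this section is the following lemma, from which we then deduce Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:drift}
For every $x\in\{0,1\}^n$ and every $0\le m<n$,
\begin{align}
\Delta_\Phi(x)&\ge q\,\Phi(x),\label{eq:slow}\\
\Delta_\Phi(x)&\ge \tfrac14q(1+r)^m\bigl(\Phi(x)-w([m])\bigr).\label{eq:fast}
\end{align}
\end{lemma}

\subsection{The unused budget}

The flipped one-bits provide a budget $a(A)$, which the flipped zero-bits must not exceed. On average, a definite fraction of this budget is left over.

\begin{lemma}\label{lem:budget}
Let $\mathcal L$ be a family of subsets of a set of at most $d$ positions. Suppose that $\mathcal L$ is closed under taking subsets, and that $a(L)\le\alpha$ for all $L\in\mathcal L$. Then
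\[
\alpha\sum_{L\in\mathcal L}r^{|L|}\le(1+rd)\sum_{L\in\mathcal L}r^{|L|}(\alpha-a(L)).
\]
\end{lemma}

\begin{proof}
If $j\in L\in\mathcal L$, then $a_j\le\alpha-a(L\setminus\{j\})$. For fixed $j$, the map $L\mapsto L\setminus\{j\}$ is injective on the sets containing~$j$, and its image lies in~$\mathcal L$. Hence
\[
\sum_{L\in\mathcal L}r^{|L|}a(L)=\sum_j\sum_{L\ni j}r^{|L|}a_j\le dr\sum_{L\in\mathcal L}r^{|L|}(\alpha-a(L)).
\]
Now add $\sum_L r^{|L|}(\alpha-a(L))$ to both sides.
\end{proof}

\subsection{Fixing the flipped one-bits}

Fix $x$. For non-empty $A\subseteq I$, let
\[
D(A)=\sum_{B\subseteq Z:\ a(B)\le a(A)}r^{|B|}\bigl(w(A)-w(B)\bigr),
\]
so that
\begin{equation}\label{eq:sumA}
\Delta_\Phi(x)=q\sum_{\emptyset\ne A\subseteq I}r^{|A|-1}D(A).
\end{equation}

\begin{lemma}\label{lem:fixedA}
For every non-empty $A\subseteq I$,
\[
D(A)\ge w(A)\qquad\text{and}\qquad
D(A)\ge\frac14\sum_{B\subseteq Z}r^{|B|}w(A)\left(1-\frac{a(B)}{a(A)}\right)^+ .
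\]
\end{lemma}

\begin{proof}
Let $i=\max A$, $k=k(i)$ and $\alpha=a(A)$. Split $B$ into a right part $R=B\cap[k-1]$ and a left part $L=B\setminus[k-1]$. As the slopes are non-increasing and $\sigma_k=\sigma_i$, we have $w(A)\ge\sigma_i\alpha$ and $w(L)\le\sigma_ia(L)$. Therefore
\begin{equation}\label{eq:split}
w(A)-w(B)\ge w(A)\bigl(1-a(L)/\alpha\bigr)-w(R).
\end{equation}
For $R\subseteq Z\cap[k-1]$, let $\mathcal L_R=\{L\subseteq Z\setminus[k-1]: a(L)+a(R)\le\alpha\}$, and put
\[
N(R)=\sum_{L\in\mathcal L_R}r^{|L|},\qquad
\Gamma(R)=w(A)\sum_{L\in\mathcal L_R}r^{|L|}\bigl(1-a(L)/\alpha\bigr).
\]
Note that deleting elements from $R$ cannot decrease $N(R)$. By~\eqref{eq:split},
\begin{equation}\label{eq:gainloss}
D(A)\ge\sum_Rr^{|R|}\Gamma(R)-\Lambda,\qquad\text{where}\quad
\Lambda=\sum_{j<k}w_j\sum_{R\ni j}r^{|R|}N(R).
\end{equation}

Let $\ell$ be the largest index with $a_\ell\le\alpha$. Then $k\le i\le\ell$. The members of $\mathcal L_R$ are subsets of $\{k,\dots,\ell\}\setminus\{i\}$, which has $\ell-k$ elements. Lemmas~\ref{lem:budget} and~\ref{lem:weights}(a), together with $w(A)\ge\sigma_ia_\ell$, give
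\begin{equation}\label{eq:GN}
\Gamma(R)\ge\frac{w(A)}{1+r(\ell-k)}N(R)\ge\gamma_kN(R).
\end{equation}

We bound $\Lambda$ in two ways. First, deleting from $R$ all elements larger than $j$ shows that
\[
\sum_{R\ni j}r^{|R|}N(R)\le(1+r)^{k-1-j}\sum_{R:\ \max R=j}r^{|R|}N(R).
\]
By Lemma~\ref{lem:weights}(b), $w_j(1+r)^{k-1-j}\le\gamma_j(1+r)^{2(k-j)}=\gamma_k$. Using~\eqref{eq:GN}, we obtain
\[
\Lambda\le\gamma_k\sum_{R\ne\emptyset}r^{|R|}N(R)\le\sum_{R\ne\emptyset}r^{|R|}\Gamma(R).
\]
So~\eqref{eq:gainloss} gives $D(A)\ge\Gamma(\emptyset)\ge w(A)$.

Second, deleting only $j$ shows that $\sum_{R\ni j}r^{|R|}N(R)\le r\sum_{R\not\ni j}r^{|R|}N(R)$. As $r/(1+r)=p$, this is equivalent to $\sum_{R\ni j}r^{|R|}N(R)\le p\sum_Rr^{|R|}N(R)$. By Lemma~\ref{lem:weights}(c) and~\eqref{eq:GN}, it follows that $\Lambda\le\frac34\sum_Rr^{|R|}\Gamma(R)$. Thus $D(A)\ge\frac14\sum_Rr^{|R|}\Gamma(R)$, and the second claim follows from $a(L)\le a(B)$.
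\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
By Lemma~\ref{lem:fixedA}, every term in~\eqref{eq:sumA} is non-negative, and the terms with $|A|=1$ give~\eqref{eq:slow}.

For~\eqref{eq:fast}, we may therefore assume $\Phi(x)>w([m])$. The second bound in Lemma~\ref{lem:fixedA} gives
\[
\Delta_\Phi(x)\ge\frac14\sum_{Y\subseteq I\cup[m]}\pi(Y)\,w(A)\left(1-\frac{a(B)}{a(A)}\right)^+,
\]
where terms with $A=\emptyset$ are read as zero. In this sum $B\subseteq[m]$. With $A'=A\setminus[m]$, we claim that
\[
w(A)\bigl(1-a(B)/a(A)\bigr)^+\ge w(A')-w(B).
\]
This is clear if $A'=\emptyset$. Otherwise the left side is at least $w(A')(1-a(B)/a(A'))$, and $w(A')a(B)/a(A')\le\sigma_{m+1}a(B)\le w(B)$. Lemma~\ref{lem:free} now gives~\eqref{eq:fast}.
\end{proof}

\subsection{From drift to optimisation time}

We finish with an argument in the spirit of variable drift~\cite{Joh}, applied to the expected value of~$\Phi$.

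\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove the tail bound, since integrating it over $\lambda$ gives the bound on $E[T]$.

Suppose first that $p>1/2$. A string with $j\ge1$ one-bits mutates to $\mathbf 0$ with probability $qr^{j-1}\ge q$. Hence $\Pr(T>t)\le(1-q)^{\lfloor t\rfloor}\le e^{1-qt}$, which is enough.

Now let $p\le1/2$, so that $r\le1$ and $q\le1/2$. Put $u_t=E[\Phi(x[t])]$ and $z_t=\sqrt{u_t/(3n)}$. Taking expectations in~\eqref{eq:slow} gives $u_{t+1}\le(1-q)u_t$. We claim that also
\begin{equation}\label{eq:rec}
u_{t+1}\le(1-qz_t/16)\,u_t.
\end{equation}
Only the case $z_t\ge1$ needs proof. Let $m\ge0$ be the largest integer with $(1+r)^m\le z_t$. By Lemma~\ref{lem:weights}(d), $u_t\le w([n])\le\frac32n(1+r)^{2n}$, so $m<n$. The same lemma gives $w([m])\le u_t/2$. Moreover, $(1+r)^m\ge z_t/2$. Taking expectations in~\eqref{eq:fast} now yields~\eqref{eq:rec}.

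As long as $u_{t+1}>0$, inequality~\eqref{eq:rec} implies
\[
\frac1{z_{t+1}}\ge\frac1{z_t}\left(1-\frac{qz_t}{16}\right)^{-1/2}\ge\frac1{z_t}+\frac q{32}.
\]
So at time $t_0=\lceil2/q\rceil$ we have $z_{t_0}\le16$, that is, $u_{t_0}\le768n<e^7n$.

Let $t=(\ln n+10+\lambda)/q$. Since $q\le1/2$, we have $\lfloor t\rfloor-t_0\ge t-3/q>0$. All weights are at least~$1$, so Markov's inequality gives
\[
\Pr(T>t)\le u_{\lfloor t\rfloor}\le e^7n(1-q)^{\lfloor t\rfloor-t_0}\le e^{10-qt}n=e^{-\lambda}.\qedhere
\]
\end{proof}

\section{General Unbiased Mutation}

We now allow any unbiased operator. As in the piece-wise drift argument of~\cite{DG}, we divide the run into stages according to the value of~$f$. Here each stage has its own drift function, and covers a range of positions on which $s_k$ is almost constant.

\begin{lemma}\label{lem:stage}
Let $0\le m<K\le n$ satisfy $s_K\le\frac{73}{72}s_{m+1}$. Start the EA from a solution with $f(x)\le2S_K$, and let $\tau$ be the time until $f(x)\le2S_m$. Then $E[\tau]\le23H_K/s_K$, and $\Pr(\tau>23(H_K+\lambda)/s_K)\le2e^{-\lambda}$ for all $\lambda>0$.
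\end{lemma}

\subsection{The drift function for one stage}

Fix $m$ and $K$, and let $J=\{m+1,\dots,K\}$. We reuse the symbols of Section~\ref{sec:construction} with new values. For $k,i\in J$, let
\[
\gamma_k=(K+1-k)^{-2},\qquad
\xi_k=\frac{\gamma_k}{\max\{a_k,2S_m\}},\qquad
\sigma_i=\min_{m<k\le i}\xi_k,
\]
and let $k(i)$ be the least index attaining this minimum. For $i\le m$, let $\sigma_i=\xi_{m+1}$. Put $w_i=\sigma_ia_i$ and $\Phi(x)=\sum_{i\le K}w_ix_i$. The slopes are again non-increasing, and
\begin{equation}\label{eq:stageweights}
w([m])\le\gamma_{m+1}/2,\qquad w_j\le\gamma_j\ \text{ for } j\in J,\qquad \Phi\le3.
\end{equation}

For a non-empty set $M\subseteq J$, put $k=k(\max M)$ and $h=|M\setminus[k-1]|\ge1$, and define
\[
\rho(M)=\frac{\gamma(M\cap[k-1])}{h\gamma_k}.
\]
This quantity will control the damage done by a mask that meets $J$ in~$M$. Its average is bounded, however many bits are flipped.

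\begin{lemma}\label{lem:switch}
Let $i\in J$, and let $\mathcal M$ be the family of all subsets of $J$ of a given size that contain~$i$. Then $\sum_{M\in\mathcal M}\rho(M)\le4|\mathcal M|$.
\end{lemma}

\begin{proof}
Given $M$, let $k$ and $h$ be as above and let $d=K+1-k$. Note that
\begin{equation}\label{eq:tail}
\sum_{m<j<k}\frac{\gamma_j}{d\gamma_k}\le d\sum_{v>d}v^{-2}\le1 .
\end{equation}
The element $i$ contributes at most $1$ to $\rho(M)$. The contributions of the other elements, summed over $M\in\mathcal M$, equal
\[
\sum_{(M,j,j')}\frac{\gamma_j}{hd\gamma_k},
\]
where $j$ ranges over $(M\cap[k-1])\setminus\{i\}$ and $j'$ ranges over the $d$ positions $k,\dots,K$. Charge each triple to the image $M'$ of $M$ under the transposition of $j$ and~$j'$. Then $M'\in\mathcal M$, and $M$ is determined by $M'$, $j$ and~$j'$. A fixed $M'$ is charged by triples of three kinds.
\begin{enumerate}
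\item $j'\in M$. Then $M=M'$, so $M'$ determines $k$ and~$h$. There are $h$ choices for~$j'$.
\item $j'\notin M$ and $j'<\max M$. Then $\max M=\max M'$, so $M'$ determines $k$, and $h=|M'\setminus[k-1]|-1$. The position $j'$ is one of the $h$ elements of $M'\setminus[k-1]$ other than $\max M'$.
\item $j'>\max M$. Then $j'=\max M'$, and $\max M$ is the second largest element of~$M'$. So $M'$ determines $j'$ and~$k$.
\end{enumerate}
Summing over $j$ with~\eqref{eq:tail}, we see that each kind contributes at most $1$ to the charge of~$M'$.
\end{proof}

\subsection{The length of one stage}

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
Write $s=s_{m+1}$. The stage has two parts, and $f(x)>2S_m$ throughout both.

The first part lasts while $f(x)\ge a_K$. Here we use $f$ as the drift function. Lemma~\ref{lem:free}, applied with the weights $a_i$, gives
\[
\Delta_f(x)=E[(a(A)-a(B))^+]\ge s(f(x)-S_m)\ge sf(x)/2 .
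\]
As $f(x)\le2Ka_K$, Theorem~\ref{thm:mult} applies with $\delta=s/2$ and $b=1+\ln(2K)$.

In the second part, $2S_m<f(x)<a_K$. So $I$ and all accepted masks are subsets of~$[K]$, and $\max I>m$. With $k=k(\max I)$, we have $f(x)\ge\max\{a_k,2S_m\}$ and hence $\Phi(x)\ge\xi_kf(x)\ge\gamma_k\ge\gamma_{m+1}$. By~\eqref{eq:stageweights},
\begin{equation}\label{eq:philower}
\Phi(x)\ge K^{-2}\qquad\text{and}\qquad\Phi(x)\ge2w([m]).
\end{equation}
We show that $\Delta_\Phi(x)\ge s\Phi(x)/4$ by considering two classes of masks.

\medskip\noindent\emph{Case 1: $Y\subseteq I\cup[m]$.}
Here $B\subseteq[m]$. If $Y$ is rejected, then $w(A)\le\sigma_1a(A)<\sigma_1a(B)=w(B)$. So whether or not $Y$ is accepted, $\Phi$ decreases by at least $w(A)-w(B)$. By Lemma~\ref{lem:free} and~\eqref{eq:philower}, these masks contribute at least $s\Phi(x)/2$ to the drift.

\medskip\noindent\emph{Case 2: $Y\not\subseteq I\cup[m]$.}
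We need only consider accepted masks that increase~$\Phi$. Let $M=Y\cap J$, which contains a zero-bit. Let $k=k(\max M)$ and $h=|M\setminus[k-1]|$. If $k=m+1$, then all positions in $Y$ have the same slope, and $\Phi$ cannot increase. So $k>m+1$. Then $\xi_k<\xi_{m+1}$ although $\gamma_k>\gamma_{m+1}$. This forces $a_k>2S_m$, and thus $\sigma_k=\gamma_k/a_k$.

Every position in $Y$ has slope at least $\sigma_k$, with equality outside $[k-1]$. Hence $w(A)\ge\sigma_ka(A)\ge\sigma_ka(B)\ge w(B\setminus[k-1])$. By~\eqref{eq:stageweights}, the increase in $\Phi$ is at most
\[
w(B\cap[k-1])\le\gamma_k/2+\gamma(M\cap[k-1])\le h\gamma_k\bigl(\tfrac12+\rho(M)\bigr).
\]
On the other hand, acceptance implies $a(M\cap I)+S_m\ge a(M\cap Z)$, so
\[
2a(M\cap I)\ge a(M)-S_m\ge ha_k/2 .
\]
It follows that $w(M\cap I)\ge h\gamma_k/4$. In particular, $M$ also contains a one-bit, so $|M|\ge2$. The increase in $\Phi$ is therefore at most $(2+4\rho(M))\,w(M\cap I)$.

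Consequently, the masks in Case~2 reduce the drift by at most
\[
\sum_{i\in I\cap J}w_i\sum_{\substack{Y:\ i\in Y\subseteq[K]\\ |Y\cap J|\ge2}}\pi(Y)\bigl(2+4\rho(Y\cap J)\bigr).
\]
By~\eqref{eq:sym}, the masks in the inner sum have total probability $s_K-s\le s/72$. Once $Y\cap[m]$ and $|Y\cap J|$ are fixed, they are equally likely. By Lemma~\ref{lem:switch}, the inner sum is thus at most $18s/72=s/4$.

\medskip
Together, the two cases give $\Delta_\Phi(x)\ge s\Phi(x)/4$. So Theorem~\ref{thm:mult} applies to the second part with $\delta=s/4$ and $b=1+\ln(3K^2)$. Both claims follow, since for $\lambda\ge0$,
\[
\frac{2(1+\ln(2K)+\lambda)+4(1+\ln(3K^2)+\lambda)}{s}\le\frac{12+10\ln K+6\lambda}{s}\le\frac{23(H_K+\lambda)}{s_K}.\qedhere
\]
\end{proof}

\subsection{Adding up the stages}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:unbiased}]
Choose $0=K_0<K_1<\dots<K_g=n$ from the top down, by letting $K_{j-1}$ be the number of indices $k$ with $s_k<\frac{72}{73}s_{K_j}$. Lemma~\ref{lem:stage} applies to each pair $(m,K)=(K_{j-1},K_j)$, and we call this stage~$j$. The EA passes through stages $g,\dots,1$ and then has $f(x)=0$.

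Since $s_{K_j}>\frac{73}{72}s_{K_{j-1}}$ for $j\ge2$, we have $\sum_{j:K_j\ge k}1/s_{K_j}\le73/s_k$ for all $k\in[n]$. For $m\in[n]$, let $T_m$ be the time until $f(x)\le2S_{m-1}$. Then
\begin{equation}\label{eq:Tm}
E[T_m]\le23\sum_{j:K_j\ge m}\frac{H_{K_j}}{s_{K_j}}
=23\sum_{k=1}^n\frac1k\sum_{j:K_j\ge\max\{k,m\}}\frac1{s_{K_j}}
\le1679\sum_{k=1}^n\frac1{k\,s_{\max\{k,m\}}}.
\end{equation}
For $k>\kappa$, convexity gives $s_k-q\ge\frac{k-1}\kappa(s_{\kappa+1}-q)>\frac{k-1}\kappa q$, so $s_k\ge qk/\kappa$. Therefore
\[
\sum_{k=1}^n\frac1{ks_k}\le\frac{H_\kappa}q+\frac\kappa q\sum_{k>\kappa}\frac1{k^2}\le\frac{H_\kappa+1}q .
\]
As $T=T_1$, this proves the bound on $E[T]$.

For the tail bound, apply Lemma~\ref{lem:stage} to stage $j$ with $\lambda+j+1$ in place of~$\lambda$. The failure probabilities add up to at most $2\sum_{j\ge1}e^{-\lambda-j-1}\le e^{-\lambda}$. The time allowed exceeds our bound on $E[T]$ by at most
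\[
\frac{23}q\sum_{j\ge1}(\lambda+j+1)\left(\frac{72}{73}\right)^{j-1}=O\left(\frac{1+\lambda}q\right).\qedhere
\]
\end{proof}

\section{Two Simple Lower Bounds}\label{sec:lower}

The first bound, with $k=\kappa$, completes the proof of Theorem~\ref{thm:unbiased}. It uses the fact that bits which have never influenced selection are still uniformly distributed, as in the analysis of \textsc{LeadingOnes} in~\cite{DJW}.

\begin{lemma}\label{lem:binval}
For every unbiased operator and every $k\in[n]$, the optimisation time on $\BV$ satisfies $E[T]\ge\max\{H_k/2,\ H_k-\ln2\}/s_k$.
\end{lemma}

\begin{proof}
On $\BV$, a non-empty mask is accepted if and only if its leftmost position holds a one-bit. Let $V_t$ be the set of positions in $[k]$ that are not the leftmost position of any of the first $t$ masks. Fix these masks and the initial bits outside~$V_t$. By induction, this fixes the first $t$ selection decisions. The bits of $x[t]$ in $V_t$ are therefore independent and uniform, and so $\Pr(T>t)\ge E[1-2^{-|V_t|}]$.

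The process $|V_t|$ starts at $k$ and falls by at most one in each step. From level $v$ it falls with probability at most $vs_k$, so it spends expected time at least $1/(vs_k)$ there. Summing over $t$ gives $E[T]\ge\sum_{v=1}^k(1-2^{-v})/(vs_k)$, which implies the claim.
\end{proof}

The second bound holds for all linear functions. It slightly sharpens a bound of Sudholt~\cite{Sudholt}, which loses an additional $\ln\ln n$. For $p=1/n$, that loss was removed in~\cite{DFW}.

\begin{lemma}\label{lem:all}
For independent bit mutation with rate $p\le1/2$ and every linear function, $qE[T]\ge\ln n-2\ln(1+np)-4$.
\end{lemma}

\begin{proof}
Let $y=r(1+nr)$ and $d=\min\{n,\lfloor(\ln2)/y\rfloor\}$. As $y\le4(1+np)^2/n$, we have
\[
H_d\ge\ln(d+1)\ge\ln n-2\ln(1+np)-2 .
\]
So it suffices to show that $qE[T]\ge H_d-2$, and we may assume $d\ge1$. Define the non-decreasing function $G(j)=\sum_{v=1}^{\min\{j,d\}}(1/v-1/d)$. Suppose that $x$ has $j\ge1$ one-bits, and that the mutated string has $j'$. We claim that $E[(G(j)-G(j'))^+]\le q$.

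Let $j\le d$. For $1\le h\le j$, we have $G(j)-G(j-h)\le h(\frac1{j-h+1}-\frac1d)$ and
\[
\Pr(j'=j-h)=q\sum_{b\ge0}\binom j{h+b}\binom{n-j}br^{h+2b-1}\le q\binom jhr^{h-1}e^{jnr^2}.
\]
Use the identity $\frac h{j-h+1}\binom jh=\binom j{h-1}$, and keep the negative term only for $h=1$. This gives
\[
E[(G(j)-G(j'))^+]\le qe^{jnr^2}\bigl((1+r)^j-j/d\bigr)\le q\bigl(e^{jy}-j/d\bigr)\le q\bigl(2^{j/d}-j/d\bigr)\le q .
\]
If $j>d$, then $G(j)=G(d)$. Since $p\le1/2$, the variable $j'$ is stochastically at least as large as it is for $j=d$, so the claim holds in this case too.

Let $j_0$ be the number of one-bits in $x[0]$. By the claim, $G$ decreases by at most $q$ in expectation in each step before~$T$. Hence $qE[T]\ge E[G(j_0)]$. Finally, $G(d)=H_d-1$ and $G(d)-G(j_0)\le(n-j_0)/(j_0+1)$. The last expression has expectation $2^{-n}\sum_{j\ge0}\binom n{j+1}\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
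Part 1 combines Theorem~\ref{thm:main} and Lemma~\ref{lem:all}.

For part 2, note that $\kappa=\min\{n,1+\lfloor\ln2/\ln(1+r)\rfloor\}$ lies between $\mu/2$ and~$2\mu$. So Theorem~\ref{thm:unbiased} gives $qT^*=\Theta(1+\ln\mu)$. Now let $\mu\to\infty$. For $k=\lceil\mu/\ln\mu\rceil$ we have $s_k=(1+o(1))q$, and Lemma~\ref{lem:binval} gives the lower bound.

For the upper bound, let $m=\lceil\mu\ln\mu\rceil$. If $m\ge n$, then Theorem~\ref{thm:main} suffices. Otherwise $\mu=1/p$, and~\eqref{eq:Tm} gives
\[
qE[T_m]\le1679(1-p)^{m-1}\bigl(H_m+1/(pm)\bigr)=o(1).
\]
At time $T_m$ we have $f(x)\le2ma_m$. Single-bit flips alone give $\Delta_f\ge qf$, so by Theorem~\ref{thm:mult} we reach $f(x)<a_m$ after at most $(1+\ln(2m))/q$ further steps in expectation. From then on, only masks contained in $[m]$ can be accepted. Such masks occur with probability $(1-p)^{n-m}$, and in these steps the process is the EA with rate $p$ on $m$ bits. By Theorem~\ref{thm:main} and Wald's identity, the remaining expected time is at most $(\ln m+11)/q$. In total, $qE[T]\le2\ln m+O(1)=(2+o(1))\ln\mu$.
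\end{proof}

\section{Conclusion}

At any mutation rate, the (1+1)~EA optimises every linear function in expected time at most $(\ln n+11)/q$. This is within an additive $O(1/q)$ of the time it would need if it accepted only single-bit flips. For every unbiased operator, the worst case has order $(1+\ln\kappa)/q$, and $\BV$ attains this order.

Two leading constants are left open. For $p=n^{-\beta}$ with $0<\beta<1$, our results place $qT^*/\ln(1/p)$ asymptotically between $1$ and $\min\{2,1/\beta\}$, but do not determine it. For general unbiased operators, the constant in Theorem~\ref{thm:unbiased} is large, and we do not know whether $p_1=\Omega(1)$ alone implies the bound $(1+o(1))n\ln n/p_1$.

\end{document}
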